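\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\renewcommand{\H}{{\mathcal H}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\p}{\partial}
\newcommand{\T}{{T^\ast M}}
\newcommand{\dG}{{}^\dagger\Gamma}
\newcommand{\dN}{{}^\dagger\nabla}
\newcommand{\bn}{\bar\nabla}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\begin{document}

\title[The Fundamental Equation and Symplectic Realizations]{Fedosov's Formal Symplectic Groupoids via Symplectic Realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karabegov's theorem that Fedosov's method produces a formal symplectic groupoid from a torsion-free Poisson contravariant connection or, more generally, from a pair of associated connections. We show that the Fundamental Equation of the construction makes the bundle projection anti-Poisson for an explicit symplectic form. The solvability of the equation follows because this form is closed, and the Poisson properties of the source and target mappings follow by subtracting two of its pullbacks. We also recover separation of variables on K\"ahler-Poisson manifolds.
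\end{abstract}

\maketitle

\section{Introduction}

Every Poisson manifold $M$ is the unit space of a local symplectic groupoid, as Karasev \cite{Ka} and Weinstein \cite{W} showed. The formal counterpart of this object, introduced in \cite{CDF} and \cite{FSG}, can be placed on the formal neighborhood $(\T,Z)$ of the zero section $Z$ of $\T$. It is determined by its source mapping, a Poisson morphism $S$ from $C^\infty(M)$ to $C^\infty(\T,Z)$. For symplectic $M$, Karabegov \cite{Deq} expressed the source and target mappings $S,T$ of Fedosov's star-product \cite{F} through the classical limit of Fedosov's connection, studied earlier by Emmrich and Weinstein \cite{EW}. In \cite{K} he extended these formulas to Poisson manifolds with a suitable pair of contravariant connections. His construction has three steps: solving a `Fundamental Equation', lifting functions from $M$ to $(\T,Z)$, and changing the fibre variables. The main theorem, Theorem 4 of \cite{K}, asserts that the resulting $S$ and $T$ are a Poisson and an anti-Poisson morphism with commuting images, and hence define a formal symplectic groupoid.

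In \cite{K} the lift is obtained from a theory of nonlinear contravariant connections and explicit curvature identities. The existence of a solution of the Fundamental Equation is outlined by means of three coupled recursions. The main theorem is left to long calculations, which are not reproduced there. We know of no other proof in this generality. Short constructions of symplectic realizations of arbitrary Poisson manifolds from sprays are known (see \cite{CM}, \cite{FM}, and also \cite{CD}). They give the existence of a groupoid, but do not treat the particular mappings of \cite{K}.

In this paper all three steps are derived from one exact symplectic form $\sigma$, and the only calculation with Christoffel symbols in the general construction is the one in Lemma \ref{L:sigma}. The identity $d\sigma=0$ supplies both the Bianchi identity and the divisibility by the Poisson tensor which are needed to solve the Fundamental Equation (Theorem \ref{T:fund}). The lifted functions are those that commute with the functions on the base (Theorem \ref{T:lift}). The change of variables turns the difference of two pullbacks of $\sigma$ into the standard symplectic form, so that the Hamiltonian vector field of $Sf-Tg$ is found by solving a linear system (Theorem \ref{T:main}). We keep the full generality of \cite{K}: the connection may have torsion, the Poisson tensor may have variable rank, and the solution need not be normalized. No result of \cite{K} is used. We quote only the general theorem of \cite{FSG} that a source mapping determines a formal symplectic groupoid, which serves the same purpose in \cite{K}.

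The construction and the statements of the three theorems are Karabegov's, and several ingredients of our proofs are classical. Correcting a solution degree by degree with the help of a Bianchi identity is Fedosov's method \cite{F}. The form $\sigma$ is a variant of Sternberg's minimal coupling form \cite{St}. Obtaining one mapping of a dual pair as the commutant of the other is standard in the theory of symplectic groupoids \cite{CDW}, and combining pullbacks of two forms on a fibre product is the way dual pairs are composed (see \cite{FM}).

\section{Contravariant Connections}\label{S:conn}

This section fixes the notation, which follows \cite{K}. Functions and tensors may be complex-valued. Let $\Pi$ be a Poisson bivector field on $M$, with components $\pi^{ij}$ in local coordinates $\{x^i\}$. Thus $\{f,g\}=\pi^{ij}\p_if\,\p_jg$, the anchor is $\#dx^i=\pi^{ij}\p_j$, and the bracket of 1-forms satisfies $[dx^i,dx^j]=d\pi^{ij}$. Let $\{\xi_i\}$ be the dual fibre coordinates on $\T$ and $\p^i=\p/\p\xi_i$. A formal function, i.e., an element of $C^\infty(\T,Z)$, is locally a power series in $\xi$ with smooth coefficients. We write $F^{(n)}$ for its component of degree $n$. A square matrix of formal functions is invertible as soon as it is invertible at $\xi=0$.

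A contravariant connection $\nabla$ (see \cite{RLF}) has Christoffel symbols defined by $\nabla^{dx^i}dx^j=-\Gamma^{ij}_kdx^k$, or dually by $\nabla^{dx^i}\p_k=\Gamma^{ij}_k\p_j$. It acts on formal functions through the vector fields
\[
  \bn^i=\bn^{dx^i}=\pi^{ij}\p_j+\Gamma^{ij}_k\xi_j\p^k .
\]
The Jacobi identity says that
\begin{equation}\label{E:curv}
  [\bn^i,\bn^j]=(\p_k\pi^{ij})\bn^k+\bar R^{ij}_k\p^k
\end{equation}
for some $\bar R^{ij}_k$, the curvature coefficients. We put $\bar Q^{ij}=\frac12\xi_l\pi^{lk}\bar R^{ij}_k$.

Throughout the paper we fix connections $\nabla$ and $\dN$ which are {\it associated},
\[
  \dN^\alpha\#\beta-\nabla^\beta\#\alpha=\#[\alpha,\beta],
\]
and such that $\dN$ is {\it torsion-free}, $\dN^\alpha\beta-\dN^\beta\alpha=[\alpha,\beta]$. Substitute $\alpha=dx^i$ and $\beta=dx^j$. In the first condition the derivatives of $\pi$ cancel by the Jacobi identity, and the two conditions become
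\begin{equation}\label{E:conn}
  \pi^{ik}\,\Gamma^{jl}_k=\pi^{jk}\,\dG^{il}_k,\qquad
  \dG^{ji}_k-\dG^{ij}_k=\p_k\pi^{ij}.
\end{equation}
A torsion-free connection which is Poisson, i.e., commutes with $\#$, gives such a pair with $\dN=\nabla$. To see this, apply $\#$ to the torsion-free condition.

Let $\H_\Omega$ be the space of formal functions $F$ such that, locally, $\p^iF=\pi^{ij}a_j$ for some formal functions $a_j$, called a {\it potential} of $F$. If $F,G\in\H_\Omega$ have potentials $a,b$, their fibrewise bracket
\[
  \{F,G\}_\Omega=\pi^{ij}a_ib_j=a_i\,\p^iG=-b_i\,\p^iF
\]
does not depend on the potentials. The standard bracket on $\T$ is
\[
  \{F,G\}_\T=H_FG,\qquad H_F=(\p^kF)\p_k-(\p_kF)\p^k,
\]
and $H_F$ is characterized by $\iota(H_F)\,d(\xi_kdx^k)=-dF$. A function $F$ lies in $\H_\Omega$ exactly when $H_F$ is locally a combination of the fields $\bn^i$ and $\p^i$ with formal coefficients. By (\ref{E:curv}) such combinations form a Lie algebra, so $\H_\Omega$ is closed under $\{\cdot,\cdot\}_\T$.

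\section{The Fundamental Equation}

Let $U=u^id\xi_i$ be a vertical 1-form on $(\T,Z)$, and write $U(\alpha)=\alpha_iu^i$ for a 1-form $\alpha$ on $M$. We call $U$ {\it admissible} if locally there are formal functions $u_k$ and $v^i_k$, its {\it potentials}, such that
\begin{equation}\label{E:adm}
\begin{aligned}
  u^i&=\pi^{ik}u_k, & u_k&=-\xi_k+O(\xi^2),\\
  \p^ju^i&=\pi^{jk}v^i_k,\qquad & v^i_k&=\delta^i_k+O(\xi).
\end{aligned}
\end{equation}
In particular, $u^i\in\H_\Omega$. The {\it Fundamental Equation} of \cite{K} is $\Phi^{ij}=0$, where
\begin{equation}\label{E:phi}
  \Phi^{ij}=\pi^{ij}-\bar Q^{ij}+\bn^iu^j-\bn^ju^i-(\p_k\pi^{ij})u^k-\{u^i,u^j\}_\Omega .
\end{equation}
Admissibility and this equation do not depend on the coordinates. Indeed, the three middle terms containing $u$ are the components of the tensorial expression $\bn^\alpha U(\beta)-\bn^\beta U(\alpha)-U([\alpha,\beta])$, and the other terms are clearly tensorial.

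Given an admissible $U$, choose potentials on a chart and set
\begin{gather*}
  D^i=\bn^i-v^i_k\p^k,\qquad
  \vartheta^k=\pi^{kl}d\xi_l-\dG^{kl}_s\xi_l\,dx^s,\\
  \Theta=\tfrac12\,\xi_k\vartheta^k+u_kdx^k,\qquad \sigma=d\Theta .
\end{gather*}
Notice that $D^i=-\p^i$ up to terms which do not lower the degree in $\xi$.

\begin{lemma}\label{L:sigma}
The form $\sigma$ is symplectic, $\Theta(\bn^i)=u^i$, and
\begin{equation}\label{E:sigma}
  \sigma(\p^k,\p^l)=\pi^{kl},\quad \sigma(\p^k,D^i)=0,\quad
  \sigma(D^i,D^j)=\Phi^{ij}-\pi^{ij}.
\end{equation}
Moreover, there is a matrix $c^i_k=\delta^i_k+O(\xi)$ such that
\begin{equation}\label{E:c}
  \iota(D^i)\sigma=c^i_k\,dx^k\quad\mbox{and}\quad
  \Phi^{ij}=\pi^{jk}(c^i_k-\delta^i_k).
\end{equation}
\end{lemma}

\begin{proof}
The first condition in (\ref{E:conn}) says that $\vartheta^k(\bn^i)=0$, whence $\Theta(\bn^i)=u^i$. Since $\Theta(\p^k)=\frac12\xi_l\pi^{lk}$, Cartan's formula and the second condition in (\ref{E:conn}) give
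\begin{align*}
  \iota(\p^k)\sigma&=\pi^{kl}d\xi_l
   -\tfrac12\left(\dG^{kl}_s+\dG^{lk}_s+\p_s\pi^{lk}\right)\xi_l\,dx^s+(\p^ku_s)\,dx^s\\
  &=\vartheta^k+(\p^ku_s)\,dx^s .
\end{align*}
Hence $\sigma(\p^k,\p^l)=\pi^{kl}$ and $\sigma(\p^k,\bn^i)=\p^ku^i$, and $\sigma(\p^k,D^i)=0$ by (\ref{E:adm}). It follows that
\begin{align*}
  \sigma(D^i,D^j)&=\sigma(D^i,\bn^j)=\sigma(\bn^i,\bn^j)-v^i_k\,\p^ku^j\\
  &=\bn^iu^j-\bn^ju^i-\Theta([\bn^i,\bn^j])-\{u^i,u^j\}_\Omega .
\end{align*}
By (\ref{E:curv}), $\Theta([\bn^i,\bn^j])=(\p_k\pi^{ij})u^k+\bar Q^{ij}$. This proves (\ref{E:sigma}).

The form $\iota(D^i)\sigma$ vanishes on vertical vectors, so it equals $c^i_kdx^k$ for some $c^i_k$. At $\xi=0$ we have
\[
  \sigma=dx^k\wedge d\xi_k+\tfrac12\pi^{kl}d\xi_k\wedge d\xi_l,\qquad D^i=\pi^{ik}\p_k-\p^i .
\]
Thus $\sigma$ is nondegenerate and $c^i_k=\delta^i_k+O(\xi)$. Finally, $\sigma(D^i,D^j)=c^i_k\pi^{jk}$, which yields the second formula in (\ref{E:c}).
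\end{proof}

By (\ref{E:curv}) we can write $[D^i,D^j]=(\p_k\pi^{ij})D^k+R^{ij}_k\p^k$.

\begin{lemma}\label{L:bianchi}
For any admissible $U$,
\begin{equation}\label{E:bianchi}
  \p^l\Phi^{ij}=R^{ij}_k\pi^{kl}\quad\mbox{and}\quad
  \sum_{{\rm cycl}(i,j,k)}\left(D^i\Phi^{jk}-(\p_l\pi^{ij})\Phi^{lk}\right)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $\sigma$ is closed, the cyclic sum of $X\sigma(Y,W)-\sigma([X,Y],W)$ vanishes for any vector fields $X,Y,W$. Apply this, using (\ref{E:sigma}), to the triples $(D^i,D^j,\p^l)$ and $(D^i,D^j,D^k)$. For the first triple, the commutators $[\p^l,D^i]$ are vertical, and only $\p^l\Phi^{ij}-\sigma(R^{ij}_k\p^k,\p^l)$ remains. For the second, we get the stated sum with $\Phi-\pi$ in place of $\Phi$, and the terms without $\Phi$ vanish by the Jacobi identity.
\end{proof}

The following is Theorem 3 of \cite{K}.

\begin{theorem}\label{T:fund}
The Fundamental Equation has exactly one admissible solution $U$ on $(\T,Z)$ which is normalized by the condition $\xi_iu^i=0$.
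\end{theorem}

\begin{proof}
It suffices to prove existence and uniqueness on each chart, for the local solutions then agree on overlaps. Let $U,\tilde U$ be admissible and $w^i=\tilde u^i-u^i$. We have
\[
  \{\tilde u^i,\tilde u^j\}_\Omega-\{u^i,u^j\}_\Omega=v^i_k\p^kw^j-\tilde v^j_k\p^kw^i .
\]
Therefore, if $w=O(\xi^m)$, formula (\ref{E:phi}) gives
\begin{equation}\label{E:var}
  \tilde\Phi^{ij}=\Phi^{ij}-(\p^iw^j-\p^jw^i)+O(\xi^m).
\end{equation}

Suppose that $U$ and $\tilde U$ are normalized solutions and $w=O(\xi^m)$. The components $h^i=(w^i)^{(m)}$ satisfy $\p^ih^j=\p^jh^i$ and $\xi_ih^i=0$. Then
\begin{equation}\label{E:euler}
  0=\p^j(\xi_ih^i)=h^j+\xi_i\p^ih^j=(m+1)h^j .
\end{equation}
By induction $w=0$, which proves uniqueness.

To construct a solution, start from $u_k=-\xi_k$ and $v^i_k=\delta^i_k$. This $U$ is admissible and normalized, and $\Phi=O(\xi)$ by (\ref{E:c}). Suppose that $U$ is admissible and normalized with $\Phi=O(\xi^n)$, $n\geq1$. Put
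\[
  \chi^{ij}=(\Phi^{ij})^{(n)},\qquad w^i=\frac1{n+2}\,\xi_j\chi^{ji}.
\]
Since $\chi$ is skew-symmetric, $\xi_iw^i=0$. Formula (\ref{E:c}) and the first identity in (\ref{E:bianchi}) show that
\begin{align*}
  (n+2)\,w^i&=\pi^{ik}\,\xi_j(c^j_k)^{(n)},\\
  (n+2)\,\p^lw^i&=\chi^{li}+\xi_j\p^l\chi^{ji}
   =\pi^{lk}\left(\xi_j(R^{ij}_k)^{(n-1)}-(c^i_k)^{(n)}\right).
\end{align*}
Thus $\tilde u^i=u^i+w^i$ is admissible and normalized, with potentials which differ from $u_k$ and $v^i_k$ only in degrees $n+1$ and $n$, respectively. The component of degree $n-1$ of the second identity in (\ref{E:bianchi}) is $\p^i\chi^{jk}+\p^j\chi^{ki}+\p^k\chi^{ij}=0$. Hence
\[
  (n+2)(\p^iw^j-\p^jw^i)=2\chi^{ij}+\xi_k\p^k\chi^{ij}=(n+2)\chi^{ij},
\]
and $\tilde\Phi=O(\xi^{n+1})$ by (\ref{E:var}). The successive forms and their potentials converge $\xi$-adically to the required solution.
\end{proof}

\section{Lifting Functions}

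From now on $U$ is any admissible solution of the Fundamental Equation, normalized or not. By (\ref{E:c}) we have $c^i_k\pi^{kj}=\pi^{ij}$, and so $(c^{-1})^i_k\pi^{kj}=\pi^{ij}$. The field $(c^{-1})^i_kD^k$ therefore has the form $\bn^i-\tilde v^i_k\p^k$ with $\tilde v^i_k=\delta^i_k+O(\xi)$. Its contraction with $\sigma$ is $dx^i$, and evaluating this on $\p^j$ gives $\p^ju^i=\pi^{jk}\tilde v^i_k$. So $\tilde v$ is again a potential. The form $\sigma$ does not involve $v$, and we may replace $v$ by $\tilde v$. We then have
\begin{equation}\label{E:ham}
  \iota(D^i)\sigma=dx^i .
\end{equation}

Define $X_F$ by $\iota(X_F)\sigma=-dF$, and let $\{F,G\}_\sigma=X_FG$ be the Poisson bracket of $\sigma$. By (\ref{E:ham}), $X_{x^i}=-D^i$ and $\{x^i,x^j\}_\sigma=-\pi^{ij}$. In other words, the bundle projection is anti-Poisson with respect to $\sigma$. In particular,
\begin{equation}\label{E:flat}
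  [D^i,D^j]=X_{\{x^i,x^j\}_\sigma}=(\p_k\pi^{ij})D^k .
\end{equation}
We can now prove Theorem 2 and Proposition 4 of \cite{K}.

\begin{theorem}\label{T:lift}
For every $f\in C^\infty(M)$ there is a unique $F=\theta(f)\in\H_\Omega$ such that $F|_Z=f$ and
\begin{equation}\label{E:lift}
  \bn^\alpha F=\{U(\alpha),F\}_\Omega
\end{equation}
for all 1-forms $\alpha$. The mapping $\theta$ is multiplicative, and
\[
  \{\theta(f),\theta(g)\}_\Omega=\theta(\{f,g\}).
\]
On each chart $D^i\theta(f)=0$, the field $X_{\theta(f)}$ is vertical, and $X_{\theta(f)}\theta(g)=\theta(\{f,g\})$.
\end{theorem}

\begin{proof}
Again it suffices to work on a chart. For $F\in\H_\Omega$, system (\ref{E:lift}) reads $D^iF=0$. Conversely, let $F$ be any formal function with $D^iF=0$. Then $X_Fx^i=D^iF=0$, so $X_F=a_k\p^k$ is vertical, and
\[
  \p^lF=-\sigma(X_F,\p^l)=\pi^{lk}a_k .
\]
Thus $F\in\H_\Omega$, and $\{F,G\}_\sigma=\{F,G\}_\Omega$ for all $G\in\H_\Omega$.

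A solution of $D^iF=0$ with $F|_Z=0$ vanishes, because its lowest component has positive degree and is annihilated by all $\p^i$. For existence, start from $F=f$ and suppose that $D^iF=b^i+O(\xi^{n+1})$, with $b^i$ homogeneous of degree $n\geq0$. By (\ref{E:flat}), $\p^ib^j=\p^jb^i$. Hence $\p^i(\xi_jb^j)=(n+1)b^i$, and adding $\xi_jb^j/(n+1)$ to $F$ makes $D^iF=O(\xi^{n+1})$. These corrections converge to $\theta(f)$.

The Hamiltonian fields $D^i$ are derivations of the product and of $\{\cdot,\cdot\}_\sigma$. So the product and the bracket of $\theta(f)$ and $\theta(g)$ are again solutions. On $Z$ the system gives $\p^i\theta(f)=\pi^{ij}\p_jf$, so these solutions restrict to $fg$ and $\{f,g\}$, respectively. Uniqueness completes the proof.
\end{proof}

\section{The Source and Target Mappings}

Let $P,Q$ be endomorphisms of $\T$ which are parallel for $\nabla$ and satisfy
\begin{equation}\label{E:pq}
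  P+Q=1,\qquad \Pi(\alpha,P\beta)=\Pi(Q\alpha,\beta).
\end{equation}
One can always take $P=Q=\frac12$. Conditions (\ref{E:pq}) imply that $PQ=QP$ and $\Pi(\alpha,Q\beta)=\Pi(P\alpha,\beta)$. Therefore
\begin{equation}\label{E:ppqq}
  \Pi(P\alpha,P\beta)=\Pi(PQ\alpha,\beta)=\Pi(Q\alpha,Q\beta).
\end{equation}
On a second copy of $(\T,Z)$, with fibre coordinates $\zeta$, consider the mappings
\[
  \phi(x,\zeta)=(x,-P\zeta),\qquad \psi(x,\zeta)=(x,Q\zeta).
\]
As $P$ and $Q$ are parallel, the substitutions $\phi^*$ and $\psi^*$ commute with $\bn^i$. The change of variables of \cite{K} is given on a chart by
\begin{equation}\label{E:change}
  \xi_k=\phi^*u_k-\psi^*u_k=\zeta_k+O(\zeta^2),
\end{equation}
and the mappings $S$ and $T$ are defined by
\begin{equation}\label{E:st}
  (Sf)(x,\xi(x,\zeta))=\phi^*\theta(f),\qquad (Tf)(x,\xi(x,\zeta))=\psi^*\theta(f).
\end{equation}
We call a local change of variables $\xi=\xi(x,\zeta)$ {\it adapted} if
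\[
  \xi_k=\zeta_k+O(\zeta^2)\quad\mbox{and}\quad \pi^{ik}\xi_k=\phi^*u^i-\psi^*u^i .
\]
This notion is independent of coordinates and potentials, and (\ref{E:change}) is adapted for every choice of $u_k$. We will work with another adapted change of variables.

\begin{lemma}\label{L:diff}
One has $\phi^*\Theta-\psi^*\Theta=\xi_k(x,\zeta)\,dx^k$, where $\xi(x,\zeta)$ is adapted.
\end{lemma}

\begin{proof}
The terms with $d\zeta$ in $\phi^*\Theta$ and $\psi^*\Theta$ are $\frac12\Pi(P\zeta,P\,d\zeta)$ and $\frac12\Pi(Q\zeta,Q\,d\zeta)$. They cancel by (\ref{E:ppqq}), so the difference has the form $\xi_kdx^k$. Only $u_kdx^k$ contributes to $\xi$ in degree less than two, and its contribution is $P\zeta+Q\zeta=\zeta$. Evaluating the difference on $\bn^i$ and using $\Theta(\bn^i)=u^i$, we get $\pi^{ik}\xi_k=\phi^*u^i-\psi^*u^i$.
\end{proof}

For the last assertion of the main theorem we use Theorem 1 of \cite{FSG}, applied to the Lagrangian submanifold $Z\subset\T$. It states that if $S:C^\infty(M)\to C^\infty(\T,Z)$ is a morphism of Poisson algebras with $Sf|_Z=f$, then there is a unique formal symplectic groupoid on $(\T,Z)$ over $M$ with source mapping $S$. By the definition of such a groupoid, its target mapping $T'$ satisfies $T'g|_Z=g$ and $\{Sf,T'g\}_\T=0$.

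\begin{theorem}\label{T:main}
Let $\nabla,\dN$ be associated contravariant connections with $\dN$ torsion-free, let $U$ be any admissible solution of the Fundamental Equation, and let $P,Q$ be as above. Then formulas (\ref{E:change}) and (\ref{E:st}) define global algebra morphisms $S,T:C^\infty(M)\to\H_\Omega$ which do not depend on the potentials, and
\begin{gather*}
  \{Sf,Sg\}_\T=S\{f,g\},\qquad \{Tf,Tg\}_\T=-T\{f,g\},\\
  \{Sf,Tg\}_\T=0 .
\end{gather*}
They are the source and target mappings of a unique formal symplectic groupoid on $(\T,Z)$.
\end{theorem}

\begin{proof}
Work on a chart, and at first define $S$ and $T$ by (\ref{E:st}) with the change of variables from Lemma \ref{L:diff}. They are algebra morphisms with $Sf|_Z=Tf|_Z=f$. In the coordinates $(x,\zeta)$ the standard symplectic form is
\begin{equation}\label{E:omega}
  d(\xi_kdx^k)=\phi^*\sigma-\psi^*\sigma .
\end{equation}

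Fix $f$ and $g$. We look for a vector field $Y=\beta_i\bn^i+\eta_k\,\p/\p\zeta_k$, with formal coefficients, such that for every formal function $F$
\begin{equation}\label{E:y}
\begin{aligned}
  Y\phi^*F&=\beta_i\,\phi^*(D^iF)+\phi^*(X_{\theta(f)}F),\\
  Y\psi^*F&=\beta_i\,\psi^*(D^iF)+\psi^*(X_{\theta(g)}F).
\end{aligned}
\end{equation}
By Theorem \ref{T:lift}, $X_{\theta(f)}=a_k\p^k$ and $X_{\theta(g)}=b_k\p^k$ are vertical. Since $\bn^i=D^i+v^i_k\p^k$ commutes with $\phi^*$ and $\psi^*$, conditions (\ref{E:y}) amount to the linear system
\[
  \beta_i\,\phi^*v^i_k-(P\eta)_k=\phi^*a_k,\qquad
  \beta_i\,\psi^*v^i_k+(Q\eta)_k=\psi^*b_k .
\]
At $\zeta=0$ its matrix is that of the mapping $(\beta,\eta)\mapsto(\beta-P\eta,\beta+Q\eta)$, which is invertible because $P+Q=1$. So $Y$ exists. From (\ref{E:y}) and (\ref{E:ham}) we obtain
\[
  \iota(Y)\phi^*\sigma=\beta_idx^i-d(Sf),\qquad
  \iota(Y)\psi^*\sigma=\beta_idx^i-d(Tg).
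\]
Subtracting and using (\ref{E:omega}), we find that $Y=H_{Sf-Tg}$. Now put $F=\theta(h)$ in (\ref{E:y}). By Theorem \ref{T:lift},
\[
  \{Sf-Tg,Sh\}_\T=S\{f,h\},\qquad \{Sf-Tg,Th\}_\T=T\{g,h\}.
\]
The cases $g=0$ and $f=0$ give the three bracket relations. Moreover, $\p^k(Sf-Tg)=Yx^k=\beta_i\pi^{ik}$, so $Sf$ and $Tg$ lie in $\H_\Omega$.

Let $\xi'(x,\zeta)$ be any other adapted change of variables. Then $(\xi'_k-\xi_k)\pi^{kl}=0$. As in Lemma 11 of \cite{K}, for $F\in\H_\Omega$ with potential $a$ we get
\[
  F(x,\xi')-F(x,\xi)=\int_0^1(\xi'_k-\xi_k)\,\pi^{kl}a_l\big(x,\xi+t(\xi'-\xi)\big)\,dt=0 .
\]
Applied to $Sf$ and $Tf$, this shows that (\ref{E:st}) also holds with $\xi'$ in place of $\xi$. Thus all adapted changes of variables, including (\ref{E:change}), define the same $S$ and $T$. In particular, the local mappings agree on overlaps.

The theorem quoted from \cite{FSG} now gives a unique formal symplectic groupoid with source mapping $S$. If $T'$ is its target mapping, then $F=Tg-T'g$ vanishes on $Z$ and commutes with every $Sf$. Suppose that $F=O(\xi^m)$, $m\geq1$. The component of degree $m-1$ of $\{Sf,F\}_\T$ is $-\p_kf\,\p^kF^{(m)}$. It vanishes for all $f$, so $F^{(m)}=0$. Hence $F=0$ and $T'=T$.
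\end{proof}

\section{The K\"ahler-Poisson Case}

Let $M$ be a complex manifold with a Poisson tensor of type $(1,1)$, written $\pi^{\bar lk}=-\pi^{k\bar l}=g^{\bar lk}$ in holomorphic coordinates. In this section $k,m,s$ are holomorphic indices and $\bar l,\bar n$ are antiholomorphic ones. The K\"ahler-Poisson connection of \cite{K} has the nonzero Christoffel symbols
\[
  \Gamma^{\bar lk}_m=-\p_mg^{\bar lk},\qquad \Gamma^{k\bar l}_{\bar n}=\p_{\bar n}g^{\bar lk}.
\]
They satisfy (\ref{E:conn}) with $\dG=\Gamma$, the first condition being the Jacobi identity. The projections $P$ and $Q$ onto the covectors of types $(1,0)$ and $(0,1)$ are parallel and satisfy (\ref{E:pq}). We recover Proposition 5 of \cite{K}.

\begin{proposition}
The groupoid defined by these data and the normalized solution $U$ has separation of variables: $Sa=a$ for each local holomorphic function $a$, and $Tb=b$ for each local antiholomorphic function $b$.
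\end{proposition}

\begin{proof}
We write $\equiv$ for equality modulo the ideal $\I$ generated by the variables $\xi_{\bar l}$. The fields
\[
  \bn^k=-g^{\bar lk}\p_{\bar l}+(\p_{\bar n}g^{\bar lk})\,\xi_{\bar l}\,\p^{\bar n}
\]
preserve $\I$ and annihilate $\xi_s$. Hence $\bar Q^{km}\equiv0$ by (\ref{E:curv}). The fields $E^k=\bn^k-v^k_s\p^s$ also preserve $\I$, and $E^k=-\p^k$ up to terms which do not lower the degree. Since $\Pi$ has type $(1,1)$, for $F\in\H_\Omega$ with potential $e$ we have
\[
  \{u^k,F\}_\Omega=v^k_s\,\p^sF-e_s\,\p^su^k,
\]
with summation over holomorphic indices only. The equation $\Phi^{km}=0$ therefore gives $E^ku^m\equiv E^mu^k$, and the normalization gives $\xi_ku^k\equiv0$. Applying (\ref{E:euler}) to the lowest components of the $u^k$ modulo $\I$, we conclude that $u^k\equiv0$.

System (\ref{E:lift}) now implies $E^k\theta(a)\equiv0$, and clearly $E^ka=0$. The function $\theta(a)-a$ vanishes on $Z$, and its lowest component modulo $\I$ is annihilated by all $\p^k$. So $\theta(a)\equiv a$. As $\phi^*$ annihilates $\I$, we get $Sa=a$. Interchanging holomorphic and antiholomorphic indices, and $\phi$ with $\psi$, gives $Tb=b$.
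\end{proof}

\end{document}
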